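# Asymptotically exact variational theory for the ground state and roton excitations of an elongated dipolar condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a one-dimensional variational theory for the rotons of an elongated dipolar condensate, including quantum fluctuations. It uses no transverse ansatz, and we prove that it reproduces the three-dimensional extended meanfield theory in the dense limit. In this limit the scattering length at which the roton softens saturates with increasing density, and the soft mode moves off axis. The Gaussian theory misses both effects. We also bound the energy of all modulated states. At saturation this fixes the distance of the modulation transition from $a_s=a_{dd}$ to within 3%, in a tube or in any harmonic trap.

## I. Introduction

A condensate of magnetic atoms in a cigar-shaped trap supports a roton excitation [1,2], which softens when the $s$-wave scattering length $a_s$ is reduced to a critical value $a_s^*$. Near this value the ground state develops a density modulation. Both effects depend on quantum fluctuations, and are described by the extended Gross-Pitaevskii equation (eGPE) and its Bogoliubov-de Gennes (BdG) equations.

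Blakie, Baillie and Pal [3] reduced this three-dimensional (3D) theory to a one-dimensional (1D) form. They assumed a Gaussian transverse profile, gave the excitations the same profile, and approximated the kernel of the dipole-dipole interaction (DDI). Their theory predicts that $a_s^*$ rises and then falls with density, and this approach has since been applied to supersolids [4,5]. Related work allows the widths to vary along the trap [6] or evaluates the kernel exactly [7]. None of these reductions has a controlled error, and 3D numerical calculations find transition points that differ from the reduced theory by 1 to 4.5 Bohr radii [3,7,8].

Other analytic treatments start from the Thomas-Fermi (TF) profile [9]. Without quantum fluctuations, approximate roton spectra are known for a slab [1] and a tube [2], and a local density argument confines the roton to the trap centre [10]. With quantum fluctuations, the slab has been treated using a TF ansatz [11].

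In this paper we identify a limit in which the roton problem, including quantum fluctuations, reduces exactly to a 1D eigenvalue problem along the dipole direction. We prove convergence of the 3D ground state energy, roton energy and stability threshold. In the same limit the Gaussian theory overestimates the energy by 6%, and overestimates $a_{dd}-a_s^*$ by a factor that grows without bound with the scaled density.

Section II states the reduction and then proves it. Section III applies it to roton softening and the onset of modulation, and Sec. IV discusses its limitations.

## II. Formalism

### A. Extended meanfield theory in the dense limit

#### 1. Energy functional

For dipoles along $y$ the energy is [3]

$$
E=\int d\mathbf x\left[\frac{\hbar^2|\nabla\Psi|^2}{2m}+\frac m2\sum_i\omega_i^2x_i^2|\Psi|^2+\frac12\Phi|\Psi|^2+\frac25\gamma_{\rm QF}|\Psi|^5\right]. \tag{1}
$$

Here $\Phi$ is obtained from $|\Psi|^2$ with the $k$-space kernel $g_s-g_{dd}+3g_{dd}k_y^2/k^2$, where $g_{s,dd}=4\pi\hbar^2a_{s,dd}/m$. We write $\gamma_{\rm QF}=\frac{32}{3}g_{dd}\sqrt{a_{dd}^3/\pi}\,\mathcal Q$. Reference [3] uses $\mathcal Q=\epsilon_{dd}^{-5/2}(1+\frac32\epsilon_{dd}^2)$ with $\epsilon_{dd}=a_{dd}/a_s$, but our proofs do not depend on this choice.

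We treat both a fully trapped gas and a tube ($\omega_z=0$) of linear density $n$. In the tube, states may have any period in $z$, integrals are per unit length, and *uniform* means independent of $z$.

Define $\Omega^2=\omega_x^2+\omega_y^2+\omega_z^2$ and $l_\Omega=\sqrt{\hbar/m\Omega}$. Let $n_0$ be the peak density of the TF profile at $a_s=a_{dd}$, $\gamma_{\rm QF}=0$, and set

$$
h=\frac{\hbar\Omega}{6g_{dd}n_0},\qquad \beta=\frac{2(g_{dd}-g_s)n_0}{\hbar\Omega},\qquad \sigma=\frac{3\gamma_{\rm QF}n_0^{3/2}}{\hbar\Omega}. \tag{2}
$$

These definitions give the identity

$$
1-\frac{a_s}{a_{dd}}=3h\beta=\frac{\beta}{2\sigma^{2/3}}\left(\frac{16\mathcal Q\,a_{dd}}{\pi l_\Omega}\right)^{2/3}. \tag{3}
$$

The *dense limit* is $h\to0$ at fixed $\beta>0$, $\sigma>0$ and trap ratios. It is a natural limit for the eGPE, since $n_0a_s^3\propto h^2$ and, in the tube, $na_s\propto h^{-2}$.

Ground states can be taken non-negative. We measure position in units of $R=l_\Omega/\sqrt h$ and write $\Psi=\sqrt{n_0}\,\psi$ and $v=\psi^2$. With energy density in units of $3g_{dd}n_0^2$, Eq. (1) becomes

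$$
\mathcal E[v]=\int\left[h^2|\nabla\psi|^2+Vv+\tfrac12vDv+hG(v)\right],\qquad G(v)=-\frac\beta2v^2+\frac{4\sigma}{15}v^{5/2}. \tag{4}
$$

Here $V=\sum_i(\omega_i/\Omega)^2x_i^2$, and $D$ is the Fourier multiplier $p_y^2/p^2$. Note that $G''(v)=\sigma\sqrt v-\beta$.

Below, $\|\cdot\|$ is the $L^2$ norm, $\Lambda=\ln(1/h)$, and $h$ is sufficiently small. The positive constants $c$ and $C$ are independent of $h$ and of the period.

#### 2. Thomas-Fermi profile

At $h=0$ the minimiser is the parabola [9]

$$
v_0=\psi_0^2=(s-y^2)_+,\qquad s=1-x^2/r_x^2-z^2/r_z^2. \tag{5}
$$

We also need its meanfield potential outside the cloud. Let $b_\tau=1-\sum_ix_i^2/(r_i^2+\tau)$ and $\Delta_\tau=\prod_i(1+\tau/r_i^2)^{1/2}$, with $i$ running over the confined directions. For a parabola with radii $r_i$, Ferrers' formula for the Newtonian potential [12] gives

$$
Dv_0=-\frac18\int_0^\infty\frac{d\tau}{\Delta_\tau}\,\partial_y^2(b_\tau)_+^2 .
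$$

Writing $(b)_+^2=b^2-(-b)_+^2$ splits this into a quadratic polynomial and a remainder.

The polynomial cancels $V$, up to a constant, when

$$
\frac{\omega_i^2}{\Omega^2}=-\Big(\prod_jr_j\Big)\frac{\partial I}{\partial r_i^2},\qquad I=\int_0^\infty \frac{d\tau}{(r_y^2+\tau)\prod_j(r_j^2+\tau)^{1/2}} .
$$

A solution is obtained by minimising $\sum_i\omega_i^2r_i^2/\Omega^2+I$ and rescaling the radii. The minimum is interior because $\partial I/\partial r_i^2\to-\infty$ as $r_i\to0$. Taking the Laplacian of $V+Dv_0$ inside the cloud gives $r_y=1$. For the tube, $r_x=\Omega/\omega_x-1$ and $na_{dd}=r_x/48h^2$.

Thus $V+Dv_0=\text{const}+P$, where

$$
P=\int_{b_\tau<0}\frac{d\tau}{\Delta_\tau}\left[\frac{y^2}{(1+\tau)^2}+\frac{|b_\tau|}{2(1+\tau)}\right]. \tag{6}
$$

This vanishes inside the cloud. Outside it, the second term gives $P\ge c\min\{1,(y^2-s)^2\}$.

#### 3. Bogoliubov-de Gennes theory

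A uniform stationary state $\psi>0$ of the tube obeys $h^2\nabla^2\psi=U\psi$, with $U=V+Dv+hG'(v)-\mu$. For excitations of axial wave vector $k/l_\Omega$, define

$$
A=-h\nabla^2+\frac Uh+k^2,\qquad B=A+2\psi\,[d_k+G''(v)]\,\psi,\qquad d_k=\frac{p_y^2}{k^2+h(p_x^2+p_y^2)}. \tag{7}
$$

The BdG energies $\epsilon$, in units of $\hbar\Omega$, are such that $4\epsilon^2$ is an eigenvalue of $AB$. Integration by parts gives

$$
\langle\varphi,A\varphi\rangle=h\int v\,|\nabla(\varphi/\psi)|^2+k^2\|\varphi\|^2 .
$$

Hence for $k\ne0$ the lowest band satisfies $4\epsilon(k)^2=\min_\varphi\langle\varphi,B\varphi\rangle/\langle\varphi,A^{-1}\varphi\rangle$. Equivalently, $\epsilon(k)^2\le e^2$ if and only if

$$
T_e=\langle\varphi,B\varphi\rangle+\langle\chi,A\chi\rangle-4e\langle\varphi,\chi\rangle\le0 \tag{8}
$$

for some real $\varphi\neq0$ and $\chi$. The optimal choice is $\chi=2eA^{-1}\varphi$.

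### B. Reduction to an effective 1D theory

#### 1. Variational theory for a column

A *column* is a segment $|y|<\sqrt s$ of the cloud at fixed $(x,z)$, with $0<s\le1$. For a density fluctuation $f(y)$ that vanishes at its ends, define

$$
\mathcal B_{s,K}[f]=\int dy\left[\frac{K^2f^2}{v_0}+\frac{2f'^2}{K^2}+2(\sigma\sqrt{v_0}-\beta)f^2\right], \tag{9}
$$

where $K/l_\Omega$ is a wave vector in the $xz$-plane. The column dispersion relation is

$$
\epsilon_s(K)^2=\frac{K^2}{4}\inf_f\frac{\mathcal B_{s,K}[f]}{\int f^2/v_0},\qquad \epsilon_{\rm col}(k)^2=\inf_{0<s\le1,\ K\ge k}\epsilon_s(K)^2. \tag{10}
$$

The associated eigenvalue problem is

$$
\epsilon_s^2f=\left[\frac{K^4}{4}+\frac{K^2}{2}v_0(\sigma\sqrt{v_0}-\beta)-\frac{v_0}{2}\frac{d^2}{dy^2}\right]f. \tag{11}
$$

For $\sigma=0$ this has the form of the short-wavelength slab equation of Ref. [1].

For normalised $f$ on $[-1,1]$ with $f(\pm1)=0$, let

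$$
J_1=\int\frac{f^2}{1-y^2},\qquad J_2=\int f'^2,\qquad J_3=\int\sqrt{1-y^2}\,f^2 .
$$

After rescaling $y$, Eq. (9) is minimised at $K^4=2J_2/J_1$. All the forms (9) are therefore positive for $\beta<\beta_*$, and one takes negative values for $\beta>\beta_*$, where

$$
\beta_*(\sigma)=\inf_{0<s\le1,\ f}\left[\frac{\sqrt{2J_1J_2}}{s}+\sigma\sqrt s\,J_3\right]. \tag{12}
$$

To control modulations of finite amplitude we also define a minimum over two numbers,

$$
\beta_0(\sigma)=\inf_{0<\psi_0\le1,\ \psi\ge0}\left[\frac{4}{\psi_0(\psi+\psi_0)}+\frac{8\sigma}{15}\Theta\right],\qquad
\Theta=\frac{\psi^3+2\psi^2\psi_0+3\psi\psi_0^2+\frac32\psi_0^3}{(\psi+\psi_0)^2}. \tag{13}
$$

#### 2. Relation to the 3D theory

Let $w=v-v_0$, and let $\mathcal E_{\rm TF}$ be Eq. (4) evaluated at $v_0$ without the gradient term. A *TF branch* is a family of positive uniform stationary states with $\sup|w|+\|\partial_yw\|\to0$. Our main result consists of three statements about the dense limit.

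**(R1) Ground states, in a tube or a full trap.** If $\beta<\beta_0$, every ground state satisfies

$$
|\mathcal E-\mathcal E_{\rm TF}|\le Ch^2\Lambda,\qquad \|w\|^2\le Ch\Lambda. \tag{14}
$$

If $\beta>\beta_*$, every ground state has $\|w\|\ge c$ while $w\to0$ weakly. That is, it carries a fine-scale modulation of finite amplitude.

**(R2) Stability in a tube.** If $\beta<\beta_*$, there is a TF branch with $\epsilon(k)^2>0$ for all $k\ne0$. If $\beta>\beta_*$, every TF branch has $\epsilon(k)^2<0$ for some $k$.

**(R3) Roton energy.** On the stable branch of (R2), for each fixed $k>0$,

$$
\min\{\epsilon(k),k^2/2\}\longrightarrow\min\{\epsilon_{\rm col}(k),k^2/2\}. \tag{15}
$$

Thus Eq. (10) is exact wherever it lies below the free-particle energy, which includes the softening roton.

### C. Justification for (R1)

#### 1. Energy relative to the TF profile

Since $\int w=0$, we have exactly

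$$
\mathcal E-\mathcal E_{\rm TF}=h^2\|\nabla\psi\|^2+\int Pv+\tfrac12\|w\|_D^2+h\int G'(v_0)w+h\int S. \tag{16}
$$

Here $\|w\|_D^2=\langle w,Dw\rangle$ and

$$
S=G(v)-G(v_0)-G'(v_0)w=\left(\tfrac{4\sigma}{15}\Theta-\tfrac\beta2\right)w^2 .
$$

Because $\Theta\ge\psi$, we can fix $M>1$ such that $S\ge w^2$ whenever $v\ge M$.

The normalised trial density $v_1\propto v_0^2/(v_0+h)$ has $w=O(h)$, $Pv_1=0$ and $\|\nabla\sqrt{v_1}\|^2\le C\Lambda$. Hence

$$
\mathcal E[v_1]\le\mathcal E_{\rm TF}+Ch^2\Lambda. \tag{17}
$$

#### 2. An inequality for the DDI

We bound the DDI using a trial magnetic potential, as is done in micromagnetics [13]. Fix $0<\delta\le1/M$, and let $q$ be a bounded $H^1$ function supported in $y^2-s\le\delta/4$. Let $Q$ be its primitive in $y$ with zero mean on the enlarged column $y^2<s+\delta$. Let $0\le\zeta\le1$ be a smooth cutoff, equal to 1 for $y^2-s\le\delta/4$ and to 0 for $y^2-s\ge\delta/2$.

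The Cauchy-Schwarz inequality in Fourier space gives

$$
\int w\,(q+Q\,\partial_y\zeta)=\int w\,\partial_y(\zeta Q)\le\|w\|_D\,\|\nabla(\zeta Q)\| .
$$

Where $\partial_y\zeta\ne0$ we have $w=v$ and $P\ge c$.

On the support of $\zeta$, the functions $Q$ and $\partial_yQ$ are bounded by $C\sup|q|$. So are the column means of $\partial_xQ$ and $\partial_zQ$, which arise only from the motion of the column ends. To these two derivatives we apply the Legendre inequality $\int_{-Y}^Y(F-\bar F)^2\le\frac12\int_{-Y}^Y(Y^2-y^2)F'^2$, where $\bar F$ is the mean. This yields

$$
\int wq\le\|w\|_D\left[\tfrac12\int(v_0+\delta)|\nabla q|^2\right]^{1/2}+C\sup|q|\left(\|w\|_D+\int Pv\right). \tag{18}
$$

Taking $q=-G'(v_0)$ turns Eq. (16) into

$$
\mathcal E-\mathcal E_{\rm TF}\ge h^2\|\nabla\psi\|^2+\tfrac12\int Pv+\tfrac12\|w\|_D^2-Ch\|w\|_D+h\int S. \tag{19}
$$

Next let $0\le\theta\le1$ be a smooth cutoff, equal to 1 for $y^2-s\le\delta/8$ and to 0 for $y^2-s\ge\delta/4$. From now on we take

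$$
q=2\theta\left[\sqrt{\frac{\min(v,1/\delta)+\delta}{v_0+\delta}}-1\right].
$$

This satisfies $|q|\le C$, $wq\ge0$ and $\sqrt{v_0+\delta}\,|\nabla q|\le2|\nabla\psi|+C$. Equation (18) gives

$$
\int wq\le\|w\|_D\left(\sqrt2\,\|\nabla\psi\|+C\right)+C\int Pv. \tag{20}
$$

#### 3. Bounds on the ground state

We combine Eqs. (19) and (20), using $\sqrt2h\|w\|_D\|\nabla\psi\|\le\frac12\|w\|_D^2+h^2\|\nabla\psi\|^2$ and $Ch\|w\|_D\le\frac\delta2\|w\|_D^2+Ch^2$. The result is

$$
\mathcal E-\mathcal E_{\rm TF}\ge\tfrac14\int Pv+h\int\left[(1-\delta)wq+S\right]-Ch^2. \tag{21}
$$

Let $\beta<\beta_0$. For small $\delta$ the bracket is at least $cw^2-CPv$, as we check in three cases.

- If $v\ge M$, then $S\ge w^2$.
- If $v<M$ and $\theta<1$, then $w=v$ and $P\ge c$, so $w^2\le CPv$.
- If $v\le M$ and $\theta=1$, then $(1-\delta)q/w$ increases to $2/[\psi_0(\psi+\psi_0)]$ as $\delta\downarrow0$. The bracket divided by $w^2$ is continuous on the compact set $(v,v_0)\in[0,M]\times[0,1]$, and increases to a limit of at least $(\beta_0-\beta)/2$. It is therefore uniformly positive for small $\delta$.

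Hence $\mathcal E-\mathcal E_{\rm TF}\ge ch\|w\|^2-Ch^2$ for every state. Together with Eq. (17), this proves Eq. (14).

Now let $\beta>\beta_*$. Choose a column, a value of $K$, and a smooth $f$ supported in the interior of the column, with $\mathcal B_{s,K}[f]<0$. Let $\vartheta$ be a narrow smooth envelope in the confined directions of the $xz$-plane, centred on that column. The trial density $v=v_1+(\lambda\sqrt h/K)\,\partial_x[\vartheta f\sin(Kx/\sqrt h)]$ has

$$
\mathcal E-\mathcal E_{\rm TF}\le\frac{h\lambda^2}{8}\int\vartheta^2\,\mathcal B_{s,K}[f]+O(h\lambda^3)+o(h)\le-ch
$$

for small fixed $\lambda$.

Since $S\ge-\beta w^2/2$, Eq. (19) then forces $\|w\|\ge c$ in a ground state. Since also $S\ge w^2-C(v+v_0)$, it gives $\|w\|\le C$ and $\|w\|_D^2\le Ch$. As $D$ has no null space, $w\to0$ weakly. This completes (R1).

### D. Justification for (R2) and (R3)

All functions in this subsection depend on $(x,y)$ only.

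#### 1. Upper bound on the spectrum

Consider any TF branch, and let $K\ge k>0$ and $e\ge0$ satisfy $e^2>\epsilon_s(K)^2$. Choose a smooth $f$, supported in the interior of the column, with $\mathcal B_{s,K}[f]<(4e^2/K^2)\int f^2/v_0$. In Eq. (8) take

$$
\varphi=\psi g,\qquad\chi=\frac{2e}{K^2}\varphi,\qquad g=\frac{\vartheta(x)f(y)}{v_0}\cos\left(x\sqrt{\frac{K^2-k^2}{h}}\right).
$$

We may replace $v$ by $v_0$ in every term, because $\sup|w|\to0$ and $\langle wg,d_kwg\rangle\le\|\partial_y(wg)\|^2/k^2\to0$. Then $T_e$ tends to a positive multiple of

$$
\int dx\,\vartheta^2\left(\mathcal B_{s,K}[f]-\frac{4e^2}{K^2}\int dy\,\frac{f^2}{v_0}\right),
$$

which is negative for narrow $\vartheta$.

For $\beta>\beta_*$, taking $e=0$ and $k=K$ proves the instability in (R2). For $\beta<\beta_*$ we obtain $\limsup\epsilon(k)^2\le\epsilon_{\rm col}(k)^2$. In the remaining steps $\beta<\beta_*$.

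#### 2. Construction of the uniform state

The state may be only metastable. Following an idea of Ref. [14], we minimise $\mathcal E$ over uniform states subject to $\|\nabla\psi\|\le\Lambda$. This constraint and the trap provide compactness, so a minimiser exists. The density $v_1$ is admissible.

The three cases above give $S\ge w^2-Cwq-CPv$. Equations (17), (19) and (20) therefore imply

$$
\|w\|_D^2+\int Pv+h\|w\|^2\le Ch^2\Lambda^2. \tag{22}
$$

For pointwise control we use the flow interchange method [15]. The heat flow $\dot v=\nabla^2v$ conserves the norm and lowers $\|\nabla\psi\|^2$ at the rate $\frac12\int v\,|{\rm Hess}\ln v|^2$. It thus respects the constraint, and cannot take $\mathcal E$ below its initial value. Along the flow,

$$
\dot{\mathcal E}=2\int v-\frac{h^2}{2}\int v\,|{\rm Hess}\ln v|^2-\|\partial_yv\|^2-h\int G''(v)|\nabla v|^2 ,
$$

and this must be non-negative at a sequence of times tending to zero.

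We use three facts: the inequality $\int v\,|{\rm Hess}\ln v|^2\ge c\|{\rm Hess}\sqrt v\|^2$ of Ref. [16], the bound $-G''(v)|\nabla v|^2\le C|\nabla\psi|^2$, and the identity $2\int v_0=\|\partial_yv_0\|^2$. By lower semicontinuity the minimiser obeys

$$
ch^2\|{\rm Hess}\,\psi\|^2+\|\partial_yw\|^2\le-2\int\partial_yv_0\,\partial_yw+Ch\Lambda^2 .
$$

Since $\partial_yv_0$ has bounded variation in $y$, the integral is bounded by $C\int_{|x|<r_x}dx\,\sup_y|w|\le C\|w\|^{1/2}\|\partial_yw\|^{1/2}$. With Eq. (22),

$$
h^2\|{\rm Hess}\,\psi\|^2+\|\partial_yw\|^2\le C(h\Lambda^2)^{1/3}\le h^{1/4}. \tag{23}
$$

Let $\bar w=\min(w,1)$, which is a Lipschitz function of $\psi$ and position. In two dimensions the Hölder-$\frac12$ seminorm of $\psi$ is at most $C\|\nabla\psi\|^{1/2}\|{\rm Hess}\,\psi\|^{1/2}$. So $\bar w$ varies by at most $Ch^{1/16}\Lambda^{1/2}$ over a distance $h$.

A smooth average of $\bar w$ over that distance is at most $Ch^{1/16}\Lambda^{3/2}$ in modulus. To see this, apply Cauchy-Schwarz in Fourier space with the weight $1+h^{1/8}p_x^2+h^{-1/8}p_y^2$. The weighted square norm of $\bar w$ is at most $Ch^{1/8}\Lambda^2$, and the inverse weight, smoothly cut off at $p\sim1/h$, integrates to at most $C\Lambda$. We conclude that

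$$
\sup|w|\le h^{1/17}. \tag{24}
$$

The minimisers therefore form a TF branch once the constraint is shown to be inactive. We need two estimates, both for this and for the spectrum.

#### 3. Edge estimate

Set $t=h^{1/18}$. Suppose that $\|f\|=1$, that $k$ and $\langle f,d_kf\rangle$ are bounded, and that

$$
Y\equiv h\|\nabla f\|^2+\frac1h\int Pf^2=O(h^{-\alpha})\quad\text{for every }\alpha>0. \tag{25}
$$

Then $\int_{v_0<\sqrt t}f^2\to0$.

To prove this, note that Cauchy-Schwarz gives

$$
H\equiv\int(1+|p_y|)|\hat f|^2\le1+\langle f,d_kf\rangle^{1/2}(k^2+Y)^{1/2}. \tag{26}
$$

The layer $|y^2-s|\le\sqrt t$ has $y$-sections of length $O(t^{1/4})$. By the embedding $H^{1/2}(\mathbb R)\subset L^4(\mathbb R)$ it contributes at most $Ct^{1/8}H$. Beyond the layer $P\ge ct$, so that region contributes at most $ChY/t$. Both terms tend to zero.

#### 4. Column estimate

Let either $e=0$ with $k\ge0$ bounded (it may depend on $h$), or $0<e<\min\{\epsilon_{\rm col}(k),k^2/2\}$ with $k$ fixed. Let $\|f\|=1$, and let $F$ and $\tilde F$ vanish outside the cloud, with $\|f-F\|\to0$ and $\|\tilde F\|\le C$. Then, for a sufficiently small fixed $\delta$,

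$$
\int\frac{h(\partial_xF)^2+h(\partial_x\tilde F)^2+k^2(F^2+\tilde F^2)-4eF\tilde F}{v_0+\delta}+2\langle f,d_kf\rangle+2\int G''(v_0)f^2\ge c. \tag{27}
$$

To prove this we may assume that the first integral, whose integrand is non-negative, is bounded. Put $K^2=k^2+hp_x^2$. For $h\le\delta^2$,

$$
d_k\ge\frac{\min(p_y^2,1/\delta)}{K^2+\delta}.
$$

We use this smaller multiplier. It is bounded, so $f$ can be replaced by $F$ with an error $o(1)$.

Next multiply $F$ and $\tilde F$ by a smooth window $\vartheta(x-x_0)$ of width $h^{1/4}$, with $\int\vartheta^2=1$, and integrate the resulting form over $x_0$. This changes the gradient terms by $O(h^{1/2})$. It convolves the multiplier, which is Lipschitz in $\sqrt h\,p_x$, over a width $O(h^{1/4})$ in that variable. The total error is again $o(1)$, as is the error from replacing $s(x)$ by its maximum in each window.

We now Fourier transform in $x$ and minimise over $\tilde F$. This leaves the 1D forms

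$$
\left(K^2-\frac{4e^2}{K^2}\right)\int\frac{|u|^2}{v_0+\delta}+\frac{2\int\min(p_y^2,1/\delta)|\hat u|^2}{K^2+\delta}+2\int G''(v_0)|u|^2, \tag{28}
$$

with $u(y)$ supported in a column and $K\ge k$. It remains to show that, for small $\delta$, these have a positive infimum over $s$, $K$ and normalised $u$.

Otherwise there is a sequence $\delta\to0$ along which Eq. (28) is at most $\delta$. The first term bounds $K$. The second term and the bounded support then make $u$ precompact in $L^2$. A limit is normalised, lies in $H^1(\mathbb R)$ and is supported in the limiting column. It has $K>0$, since otherwise $u'=0$. Fatou's lemma gives $\mathcal B_{s,K}[u]\le(4e^2/K^2)\int|u|^2/v_0$. This contradicts $\beta<\beta_*$ if $e=0$, and $e<\epsilon_{\rm col}(k)$ otherwise.

#### 5. The constraint is inactive

Suppose $\|\nabla\psi\|=\Lambda$ along a sequence $h\to0$. Equation (24) gives $S=\frac12[G''(v_0)+o(1)]w^2$. Equations (17), (19) and (22) then yield

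$$
h^2\|\nabla\psi\|^2+\tfrac12\|w\|_D^2+\frac h2\int[G''(v_0)+o(1)]w^2\le Ch^2\Lambda ,
$$

which requires $\|w\|^2\ge ch\Lambda^2$.

Set $f=w/\|w\|$ and multiply by $4/(h\|w\|^2)$. Since $4|\nabla\psi|^2\ge|\nabla v|^2/(v_0+\delta)$ and $\|\nabla v_0\|=o(\Lambda)$, we find

$$
h\int\frac{|\nabla f|^2}{v_0+\delta}+2\langle f,d_0f\rangle+2\int G''(v_0)f^2\le o(1).
$$

Equations (22) and (24) show that $Y\le C$, so the edge estimate applies. Hence $F=f\,(v_0-t)_+/v_0$ satisfies $\|f-F\|\to0$. Derivatives of the cutoff contribute $o(1)$ because $h/t^2\to0$. This contradicts Eq. (27) with $e=k=0$ and $\tilde F=0$.

The minimiser therefore solves the eGPE, and it is positive by the maximum principle.

#### 6. Lower bound on the spectrum

Take $e$ and $k\neq0$ as in the column estimate, and suppose $\epsilon(k)^2\le e^2$ along a sequence $h\to0$. For $e=0$, boundedness of $k$ is automatic because $B\ge k^2-2\beta\sup v$.

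The lowest mode gives $T_e\le0$, with $\chi=0$ if $e=0$. Normalise its density fluctuation $f=\psi\varphi$ to $\|f\|=1$. Then $h\int v|\nabla(\varphi/\psi)|^2$, its analogue for $\chi$, $\langle f,d_kf\rangle$ and $\|\chi\|$ are all bounded.

We first verify Eq. (25). Integrating by parts and using the eGPE,

$$
C\ge h\int v^2|\nabla(\varphi/\psi)|^2=h\|\nabla f\|^2+h\int\varphi^2\nabla^2v\ge h\|\nabla f\|^2+\frac2h\int Uf^2 .
$$

Here $U=P+Dw+hG'(v)-\mu'$ for a constant $\mu'$. Testing the eGPE against $\psi$ and using Eq. (22) gives $|\mu'|\le Ch\Lambda$. Thus

$$
Y\le C\Lambda+\frac2h\left|\int f^2Dw\right|. \tag{29}
$$

Because $\int dp_x\,p_y^2/p^2=\pi|p_y|$, Cauchy-Schwarz bounds the homogeneous Sobolev norms of $Dw$ in $y$, uniformly in $x$:

$$
\|Dw\|_{\dot H^{-1/2}}\le C\|w\|_D\le Ch\Lambda,\qquad\|Dw\|_{\dot H^{1/2}}\le C\|\partial_yw\|\le C .
$$

Interpolation gives $\|Dw\|_{\dot H^{-(1-\alpha)/2}}\le Ch^{1-\alpha}$ for $0<\alpha<1$. The 1D Sobolev product inequality $\|f^2\|_{H^{(1-\alpha)/2}}\le C\|f\|_{H^{1/2}}^2$ then bounds the last term of Eq. (29) by $Ch^{-\alpha}H$. With Eq. (26) we obtain $Y=O(h^{-2\alpha})$, as required.

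Now set $F=(v_0-t)_+\varphi/\psi$ and $\tilde F=(v_0-t)_+\chi/\psi$. By Eq. (24), the ratio $F/f=(v_0-t)_+/v$ lies in $[0,1]$ and tends to 1 uniformly where $v_0\ge\sqrt t$. The edge estimate gives $\|f-F\|\to0$.

Moreover $(v_0-t)_+^2/(v_0+\delta)\le v$, and derivatives of $(v_0-t)_+$ again contribute $o(1)$. The left side of Eq. (27) is therefore at most $T_e+o(1)\le o(1)$, a contradiction.

The case $e=0$ completes (R2). The case $e>0$, with the upper bound of Sec. II D 1, proves (R3).

## III. Results

### A. Ground states in a tube

For $\beta<\beta_0$, evaluating $\mathcal E_{\rm TF}$ in Eq. (14) gives the 3D ground state energy per particle,

$$
\frac{E}{N\hbar\Omega}=\frac{1-\omega_x/\Omega}{3h}-\frac\beta6+\frac{8\sigma}{105}+O\!\left(h\ln\frac1h\right). \tag{30}
$$

For comparison, a Gaussian has $9/8$ times the leading interaction energy of a parabola with the same second moments. Minimising over its widths gives anisotropy $\eta=1/r_x$, peak density $\sqrt2\,n_0$, and $1/e$ half width $l_y=8^{-1/4}R$. Its energy exceeds the leading term of Eq. (30) by the factor $\sqrt{9/8}\approx1.06$.

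### B. Uniform system excitations: Roton softening

The trial function $f=v_0$ in Eq. (10) gives the closed form

$$
\epsilon_s(K)^2\le1+\frac{K^4}{4}-K^2\left(\frac25\beta s-\frac{15\pi}{128}\sigma s^{3/2}\right). \tag{31}
$$

By (R2), $a_s^*$ is given by Eq. (3) with $\beta=\beta_*$. Substituting $\tau=\sigma s^{3/2}$ in Eq. (12),

$$
\frac{\beta_*}{\sigma^{2/3}}=\inf_{0<\tau\le\sigma,\ f}\left[\sqrt{2J_1J_2}\,\tau^{-2/3}+J_3\,\tau^{1/3}\right]. \tag{32}
$$

Density enters only through the range of $\tau$. Hence *in the dense limit $a_s^*$ never decreases with density*. Physically, all columns have the same curvature, so adding atoms creates denser columns at the centre and merely displaces the existing ones outward.

Without the restriction $\tau\le\sigma$, the infimum is

$$
C_*=3\inf_f\left(\tfrac14\sqrt{2J_1J_2}\,J_3^2\right)^{1/3}.
$$

This constant can be bounded closely. We have

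$$
J_2-2J_1=\int(1-y^2)^2\left[\left(\frac{f}{1-y^2}\right)'\right]^2\ge0,
$$

and Jensen's inequality gives $J_1J_3^2\ge1$. Therefore

$$
\sqrt{2J_1J_2}\,J_3^2\ge\sqrt{2J_2/J_1}=K^2\ge2. \tag{33}
$$

In the other direction, $f\propto1-y^2$ has $(J_1,J_2,J_3)=(\frac54,\frac52,\frac{75\pi}{256})$. Together these give

$$
2.381<C_*<2.427. \tag{34}
$$

Hardy's inequality gives $J_1\le C\sqrt{J_2}$, so Eq. (33) bounds $J_2$ along a minimising sequence and the infimum is attained. Let $\sigma_c=2\sqrt{2J_1J_2}/J_3$ be the optimal $\tau$ for a minimiser. The trial function gives the estimate $\sigma_c\approx5.4$.

For all $\sigma\ge\sigma_c$ we have $\beta_*=C_*\sigma^{2/3}$, and the threshold lies on the plateau

$$
\boxed{\,1-\frac{a_s^*}{a_{dd}}=\frac{C_*+o(1)}{2}\left(\frac{16\mathcal Q\,a_{dd}}{\pi l_\Omega}\right)^{2/3}.} \tag{35}
$$

This is independent of density and depends on the trap only through $\Omega$. The soft columns lie off axis, at $x=\pm r_xR\,[1-(\sigma_c/\sigma)^{2/3}]^{1/2}$ in physical units. Equation (33) and the trial function confine their wave vector to $\sqrt2\le K<1.456$.

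We can take the same limit in the dispersion relation of Ref. [3], using the Gaussian parameters of Sec. III A. Its roton reaches zero energy when

$$
\frac{k^2}{2}+\frac{2\kappa}{k^2}-\frac{\beta}{\sqrt2}+\frac{2^{7/4}}{5}\sigma=0 ,
$$

where $\kappa=2\sqrt\eta/(1+\eta)$ for the approximate kernel and $\kappa=1$ for the exact one. The Gaussian threshold is thus

$$
\beta_{\rm G}=\sqrt{8\kappa}+\frac{2^{9/4}}{5}\sigma. \tag{36}
$$

At large $\sigma$ this predicts $a_{dd}-a_s^*\propto n^{1/4}$ in place of a plateau, and $\beta_{\rm G}/\beta_*$ diverges as $\sigma^{1/3}$. Correcting the kernel does not remove the discrepancy, because an excitation that shares the condensate profile cannot leave the dense core.

As an indication of scale, consider the $^{164}$Dy parameters of Ref. [3], with $a_{dd}=130.8a_0$ and $a_{dd}/l_\Omega=0.0128$. Solving Eq. (35), with $\mathcal Q$ evaluated at $a_s^*$, gives $94.0a_0$ to $94.5a_0$. Near its maximum, Ref. [3] reports $93.3a_0$ in 3D and $91.6a_0$ for the Gaussian theory.

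This agreement should not be overinterpreted, since $1-a_s^*/a_{dd}\approx0.28$ is not small. For these parameters the 3D threshold still declines beyond a maximum [3,7,8], which occurs at about a third of the density corresponding to $\sigma_c$.

### C. Onset of modulation in tube and fully trapped ground states

A first-order transition can precede roton softening [4,8], and (R1) limits how much earlier it can occur. Put $\psi=u\psi_0$ in Eq. (13) and minimise over all $\psi_0>0$. This gives

$$
\beta_0^3\ge\frac{192}{25}\,\sigma^2\min_{u\ge0}\frac{(u^3+2u^2+3u+\frac32)^2}{(1+u)^5}.
$$

The minimum is at the unique positive root of $u^3+4u^2-u-\frac32$, namely $u=0.6827\ldots$, and equals $1.7067\ldots$. Hence $\beta_0>2.357\,\sigma^{2/3}$ for every $\sigma$.

For $\sigma\ge\sigma_c$, the onset of finite-amplitude modulation in the dense limit therefore lies in the window

$$
3.48\left(\frac{\mathcal Qa_{dd}}{l_\Omega}\right)^{2/3}<1-\frac{a_s}{a_{dd}}<3.60\left(\frac{\mathcal Qa_{dd}}{l_\Omega}\right)^{2/3}. \tag{37}
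$$

The lower bound holds for every $\sigma$. Because Eq. (21) applies to arbitrary densities, it covers supersolids, droplet arrays and phase-separated states, in a tube of any period or a harmonic trap of any fixed shape.

## IV. Conclusions and outlook

We have shown that the roton of a dense elongated dipolar condensate is governed by the 1D problem (11). This reduction converges to the 3D eGPE and BdG theory, whereas the Gaussian reduction does not. It gives the exact limiting stability threshold, shows that the threshold saturates with density, and confines the modulation transition to the window (37). The off-axis softening may be related to the rim-modulated states found numerically at high density in oblate traps [17].

Our results are asymptotic, and we have not evaluated the error constants at finite $h$. They do not cover low densities, where the theory of Ref. [3] remains appropriate, or the limit $n\to\infty$ at fixed $a_{dd}/l_\Omega$. At leading order only the magnitude of the soft wave vector in the $xz$-plane is determined, so the modulation pattern is left open. For $\beta<\beta_0$ we have bounded the modulation of the global ground state in mean square, without proving exact translational invariance. The next order in $h$ is needed to connect the plateau to the maximum seen at present experimental parameters.
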